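\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\begin{document}

\title{$p$-torsion in local cohomology modules of spherical algebras}
\author{Claude}
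\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh found a local cohomology module of the hypersurface $ux+vy+wz=0$ over
$\Z$ which has $p$-torsion for every prime integer $p$, and hence has
infinitely many associated primes. We prove that, away from small primes, this
is the only way in which finiteness can fail for a spherical algebra over $\Z$:
for every support ideal, all but finitely many associated primes are components
of the reductions modulo $p$ of finitely many fixed prime ideals. The result
applies to Singh's hypersurface, where only $p=2$ is excluded, and to generic
determinantal, Pfaffian and Pl\"ucker rings. It also proves Lyubeznik's
conjecture for a family of ramified regular rings.
\end{abstract}

\maketitle

C.~Huneke asked in \cite[Problem 4]{Hu} whether a local cohomology module
$H^i_\fa(R)$ of a Noetherian ring must have finitely many associated primes.
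The first counterexample is due to A.~K.~Singh \cite{Si}: over
$$
R=\Z[u,v,w,x,y,z]/(ux+vy+wz),
$$
the module $H^3_{(x,y,z)}(R)$ has $p$-torsion for every prime integer $p$. The
set of associated primes in this example is infinite, but it has a simple form:
almost all of its members are obtained by adding a prime integer to the single
ideal $(u,v,w,x,y,z)$. We ask whether a description of this kind holds for {\it
every}\/ ideal of this ring, and of the other classical rings of invariants
over $\Z$.

Huneke's question has a positive answer for regular rings of prime
characteristic \cite{HS}, for regular local and affine algebras of
characteristic zero \cite{Ly1}, for unramified regular local rings \cite{Ly2},
and for smooth $\Z$-algebras \cite{BBLSZ}. G.~Lyubeznik conjectured the same
for all regular rings, and L.~Ma \cite{Ma} has recently found ramified
counterexamples. For singular rings there are counterexamples over fields
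\cite{Ka, SS}, and B.~Bhatt and Ma \cite{BM} have shown that even the set of
minimal primes may be infinite.

Finiteness is known for direct summands of polynomial rings \cite{NB}, and for
rings of finite $F$-representation type \cite{TT, HN, DQ}. The first result
covers the classical rings of invariants over $\Q$, but in prime characteristic
their natural embeddings rarely split \cite{HJPS}. The second covers the
reductions modulo $p$ of Singh's hypersurface. However it does not control the
$p$-torsion of $H^i_\fa(R)$, which is a {\it quotient}\/ of
$H^{i-1}_\fa(R/pR)$. For smooth $R$, such quotients are handled in \cite{BBLSZ}
by lifting differential operators from $R/pR$ to $R$; on classical rings of
invariants, differential operators need not lift \cite{JS}.

Our main result, Theorem \ref{main}, gives the desired description for all
spherical algebras over $\Z$, after inverting a set of small primes which
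depends only on the group acting. We follow \cite{Ly1, BBLSZ} in studying
subquotients of localizations under a ring of operators defined over $\Z$. The
operators are those coming from the group, and the finite length arguments of
those papers are replaced by a count of composition factors for Frobenius
kernels. Sections \ref{descent} and \ref{estimate} treat one prime integer at a
time, Section \ref{generic} gives uniformity in $p$, and Section \ref{final}
contains the proof of the theorem and its consequences. The small primes are
left open.

\section{Spherical algebras}

Let $G$ be a split connected reductive group scheme over $\Z$. By a {\it
spherical $G$-algebra}\/ we mean a finitely generated torsion-free $\Z$-algebra
$R$, with an action of $G$ by ring automorphisms, such that the multiplicities
of the irreducible $G_\Q$-modules in $R\otimes\Q$ are bounded. The ring $R$
need not be normal or reduced. Examples include the rings defined by the minors
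of a fixed size of a generic or generic symmetric matrix, the rings defined by
Pfaffians, and the homogeneous coordinate rings of Grassmannians and flag
varieties; in each of these the multiplicities are at most one.

\begin{theorem}\label{main}
There is an integer $c$, depending only on $G$, with the following property.
Let $A$ be a polynomial ring in finitely many variables over a spherical
$G$-algebra $R$, let $\fa$ be any ideal of $A$, and let $i\ge0$. Then there is a
finite set $\Sigma$ of prime ideals of $A$ such that every associated prime of
$H^i_\fa(A)$ which contains no prime integer $p\le c$ either
\begin{enumerate}
\item belongs to $\Sigma$, or
\item is a minimal prime of $\fq+pA$, for some $\fq\in\Sigma$ and some prime
integer $p$.
\end{enumerate}
If $G$ is the product of $SL_2$ and a torus, one may take $c=2$.
\end{theorem}

The ideal $\fa$ is not assumed to be $G$-stable. Passing to a central cover, we
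assume from now on that $G$ is the product of a simply connected semisimple
group and a torus.

We first describe the operators. For a commutative ring $K$ we write
$R_K=R\otimes K$ and $K[t]=K[t_1,\dots,t_n]$. Let $D_K$ be the ring of
$K$-linear differential operators on $K[t]$; it is generated by $K[t]$ and the
divided power derivatives $\partial_j^{[a]}$. Let $\Dist(G)$ be the algebra of
distributions of $G$, \cite[I.7]{Ja}, and set
$$
\U_K=\Dist(G)\otimes_\Z D_K.
$$
Both factors act on $R_K[t]$ by differential operators, so $\U_K$ acts on
$R_K[t]_f$ for every $f\in R_K[t]$, compatibly with further localization and
with change of $K$. If $E$ is a $G$-module, then $\U_K$ acts on $E\otimes
R_K[t]_f$, with $\Dist(G)$ acting diagonally.

Let $K$ be an algebraically closed field. For $s\in K^n$ put
$\fm_s=(t_1-s_1,\dots,t_n-s_n)$. We say that $s$ is {\it exceptional}\/ for a
$\U_K$-module $M$ if some $\U_K$-subquotient of $M$ contains a nonzero element
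killed by $\fm_s$. If $M$ has a finite filtration by submodules, then a point
which is exceptional for $M$ is exceptional for one of the factors. The next
lemma reduces the theorem to the study of exceptional points.

\begin{lemma}\label{reduce}
Let $A$ and $\fa$ be as in Theorem \ref{main}. There exist a polynomial ring
$P$ over $\Z$, a surjection $P\to A$, and a finite set $\Phi\subset R\otimes P$
with the following property.

Let $\fp\subset P$ be the preimage of an associated prime of $H^i_\fa(A)$, and
let $k$ be the prime field of the fraction field of $P/\fp$. Write
$P=B[t_1,\dots,t_n]$, where $B$ is generated by a subset of the variables
forming a transcendence basis of this fraction field over $k$. Let $K$ be an
algebraically closed field containing $B\otimes k$. Then, for some $f\in\Phi$,
there is a point $s\in K^n$ which is exceptional for $R_K[t]_f$, such that
$\fp$ is the contraction of $\fm_s$ to $P$.
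\end{lemma}

\begin{proof}
Write $A=R[y]$, and let $x_1,\dots,x_r$ generate the ring $R$. Set
$P=\Z[y,x'_1,\dots,x'_r]$ and map it onto $A$ by $x'_j\mapsto x_j$. Then
$S=R\otimes P$ is the polynomial ring over $A$ in the elements $z_j=x'_j-x_j$.
With $\fb=\fa S+(z)S$ we have
$$
H:=H^{i+r}_\fb(S)\cong H^i_\fa(A)\otimes_\Z H^r_{(z)}(\Z[z]).
$$
The submodule of $H$ killed by $(z)$ is $H^i_\fa(A)$, so $H$ contains an element
whose annihilator in $P$ is $\fp$.

Compute $H$ by a \v Cech complex, and let $\Phi$ consist of the elements which
are inverted in its terms, including $1$. This is a complex of modules over
$\Dist(G)$ and over the differential operators on $P$. If $k=\Q$, set
$N=H\otimes\Q$. If $k=\F_p$, let $N$ be the kernel of multiplication by $p$ on
$H$. Since $S$ is torsion-free, this kernel is the image of the connecting map
$$
H^{i+r-1}_\fb(S/pS)\longrightarrow H^{i+r}_\fb(S),
$$
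which commutes with all the operators. In both cases $N$ contains
$(P/\fp)\otimes k$, and is a subquotient of a finite direct sum of modules
$(S\otimes k)_f$ with $f\in\Phi$.

Now apply the flat base change $B\otimes k\to K$. We obtain a
$\U_K$-subquotient of a finite direct sum of modules $R_K[t]_f$, and it
contains $(P/\fp)\otimes_BK$. The latter is a nonzero finite dimensional
$K$-algebra, so it has a nonzero element killed by a maximal ideal $\fm_s$, and
this maximal ideal contracts to $\fp$.
\end{proof}

We fix some further notation. Let $T$ be a split maximal torus of $G$, let $X$
be its character group, and fix a Euclidean norm on $X\otimes{\mathbb R}$ which
is invariant under the Weyl group $W$. Choose a finitely generated
$G$-submodule of $R$ which contains $1$ and generates $R$ as a ring, and let
$R_{\le d}$ be the span of the products of $d$ of its elements. This is a
$G$-module, free of finite rank over $\Z$, and its weights have norm at most
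$b_1d$ for a constant $b_1$. We write $K[t]_{\le d}$ for the polynomials of
degree at most $d$.

\section{The Frobenius descent}\label{descent}

In this section $K$ is an algebraically closed field of characteristic $p>0$,
and $G$-modules are finite dimensional and defined over $\F_p$. For $q=p^e$,
let $G_e$ be the kernel of the $e$\,th Frobenius endomorphism of $G_{\F_p}$.
There are finitely many simple $G_e$-modules over $K$, and they are defined
over $\F_p$. The subalgebra $\Dist(G_e)$ acts on $R_K[t]_f$ linearly over the
$q$\,th powers. We use the following estimate, whose proof is postponed to
Section \ref{estimate}.

\begin{prop}\label{mult}
There are constants $c$ and $b_0$, depending only on $G$, such that if $p>c$ and
$q=p^e$, then every simple $G_e$-module $L$ is a quotient of a $G$-module $Q$
with these properties:
\begin{enumerate}
\item $Q$ is projective over $G_e$, and its weights have norm at most $b_0q$;
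\item for each $G$-module $E$ and each integer $d$, there is a constant $C$,
independent of $e$ and $L$, such that
$$
\dim\Hom_{G_e}(Q,\ E\otimes R_{\le dq})\le C\,c^e.
$$
\end{enumerate}
If $G$ is the product of $SL_2$ and a torus, one may take $c=2$.
\end{prop}

This is the integer $c$ of Theorem \ref{main}, and we assume $p>c$ for the rest
of the section.

Let $f\in R_K[t]$. We show first that the exceptional points of $R_K[t]_f$ are
detected by a single element. Choose $d$ such that $f$ lies in the image of
$R_{\le d-1}\otimes K[t]_{\le d-1}$, and put $b=b_0+b_1d$. Call a $G$-module
$E_0$ {\it universal}\/ if every $G$-module whose weights have norm at most $b$
embeds in a direct sum of copies of $E_0$. Such a module exists: the largest
submodule of $\F_p[G]$ whose weights have norm at most $b$ is finite
dimensional, \cite[II.A.14--15]{Ja}, and every $G$-module embeds in a sum of
copies of $\F_p[G]$. For a basis $(\varepsilon_j)$ of $E_0$, we define the {\it
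test vector}
$$
m=\Big(\varepsilon_j\otimes\frac{t^a}{f}\Big)_{j,\ |a|\le d}\ \in\
E_0^{\oplus\ell}\otimes R_K[t]_f,
$$
where $\ell$ is the number of pairs $(j,a)$.

\begin{prop}\label{test}
Let $E_0$ be universal. If $s$ is exceptional for $R_K[t]_f$, then
$m\notin\U_K\fm_s\,m$.
\end{prop}

\begin{proof}
There are $\U_K$-submodules $M''\subset M'\subset R_K[t]_f$ and an element
$h\in M'\setminus M''$ with $\fm_sh\subset M''$. For $q=p^e$ large we may write
$h=g/f^q$, with $g$ in the image of $R_{\le dq}\otimes K[t]_{\le dq}$. Set
$$
h'=\partial_1^{[q-1]}\cdots\partial_n^{[q-1]}\,h\ \in\ M'.
$$
The relation $[\partial_j^{[a]},t_j]=\partial_j^{[a-1]}$ shows that
$\prod_j(t_j-s_j)^{q-1}h'\equiv\pm h$ modulo $M''$, so $h'\notin M''$. The
operators $\partial_j^{[q-1]}$ commute with $q$\,th powers, so
$(t_j-s_j)^qh'\in M''$ for every $j$. Moreover $h'$ is the image of an element
$g'$ under the $G_e$-linear map
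$$
R_{\le dq}\otimes K[t_1^q,\dots,t_n^q]_{\le d}\longrightarrow R_K[t]_f,
\qquad g'\longmapsto g'/f^q,
$$
where the degree is now taken in the variables $t_j^q$.

The $G_e$-submodule of $M'/M''$ generated by $h'$ is nonzero and finite
dimensional. Choose a simple submodule $L$ of it, and let $Q$ be as in
Proposition \ref{mult}. By projectivity, the surjection $Q\to L$ lifts to a
$G_e$-linear map $\varphi$ from $Q$ to the $G_e$-module generated by $g'$. The
map $f^{-q}\varphi\colon Q\to R_K[t]_f$ satisfies
$$
f^{-q}\varphi(Q)\not\subset M'',\qquad
(t_j-s_j)^q\,f^{-q}\varphi(Q)\subset M''\quad\text{for all } j. \qquad (*)
$$

Let $E=\Hom_{G_e}(Q,\ R_{\le dq}\otimes\F_p)$. The natural action of $G$ on $E$
factors through the $e$\,th Frobenius endomorphism, and we give $E$ the
untwisted action. Thus if $F\colon\Dist(G_{\F_p})\to\Dist(G_{\F_p})$ is the
surjection of Hopf algebras induced by this endomorphism, the natural action of
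$\eta$ is the new action of $F(\eta)$. Untwisting divides the weights by $q$, so
the weights of $E$ have norm at most $b$. Consider the additive map
$$
\theta\colon E\otimes R_K[t]_f\longrightarrow\Hom_{\F_p}(Q,\ R_K[t]_f),
\qquad \theta(\varepsilon\otimes r)=r^q\varepsilon.
$$
We have $\partial_j^{[qa]}(r^q)=(\partial_j^{[a]}r)^q$ and
$\eta(r^q)=(F(\eta)r)^q$, as is seen by raising the Taylor expansion and the
coaction to the $q$\,th power. Hence, for $\kappa\in K[t]$ and
$\eta\in\Dist(G_{\F_p})$,
$$
\theta(\kappa x)=\kappa^q\theta(x),\qquad
\theta(\partial_j^{[a]}x)=\partial_j^{[qa]}\theta(x),\qquad
\theta(F(\eta)x)=\eta\,\theta(x).
$$
It follows that $N=\{x:\theta(x)(Q)\subset M''\}$ is a $\U_K$-submodule of
$E\otimes R_K[t]_f$.

Since $\varphi\in E\otimes K[t^q]_{\le d}$ and $K$ is perfect, there is an
element $x\in E\otimes K[t]_{\le d}\,f^{-1}$ with $\theta(x)=f^{-q}\varphi$. By
$(*)$ we have $x\notin N$ and $\fm_sx\subset N$, and so $x\notin\U_K\fm_s\,x$.

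Suppose that $m=\xi m$ for some $\xi$ in the left ideal $\U_K\fm_s$. Then $\xi$
fixes every element of $E_0\otimes K[t]_{\le d}\,f^{-1}$. As $E$ embeds in a
sum of copies of $E_0$, the operator $\xi$ also fixes $x$, a contradiction.
\end{proof}

The inequality $p>c$ is used in the next step.

\begin{prop}\label{count}
Let $E$ be a $G$-module and $m\in E\otimes R_K[t]_f$. Then $m\in\U_K\fm_s\,m$
for all but finitely many $s\in K^n$.
\end{prop}

\begin{proof}
There is an integer $d$ such that, for all large $q=p^e$, we have $m=g/f^q$
with $g$ in the image of $E\otimes R_{\le dq}\otimes K[t]_{\le dq}$. Write
$$
g=\sum_a t^a g_a,\qquad g_a\in E\otimes R_K[t^q],
$$
where $a$ runs over $\{0,\dots,q-1\}^n$, and let $\Omega$ be the $G_e$-module
over $K$ generated by the elements $g_a$. It is a subquotient of $E\otimes
R_{\le dq}\otimes K[t^q]_{\le d}$, and the last factor has dimension
independent of $q$. If $L$ and $Q$ are as in Proposition \ref{mult}, then
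$\dim\Hom_{G_e}(\Omega,L)$ is at most the composition multiplicity of $L$ in
$\Omega$, which is at most $\dim\Hom_{G_e}(Q,\Omega)$, and hence at most a
constant multiple of $c^e$. Since $p>c$, we may fix $q$ so large that
$$
\dim_K\Hom_{G_e}(\Omega,L)<q\quad\text{for every simple $G_e$-module } L.
\qquad(**)
$$

The subalgebra $\U_e=\Dist(G_e)\otimes\End_{K[t^q]}(K[t])$ of $\U_K$ commutes
with $f^q$, so it suffices to show that $g\in\U_e\fm_s\,g$ for almost all $s$.
Expand
$$
g=\sum_a(t-s)^a g_{a,s};
$$
the elements $g_{a,s}$ have the same $K$-span as the $g_a$. Put
$\omega=(q-1,\dots,q-1)$, and let $\Omega_s\subset\Omega$ be the
$G_e$-submodule generated by the $g_{a,s}$ with $a\ne\omega$. If $a_j<q-1$, then
$g_{a,s}$ is one of the coefficients of $(t_j-s_j)g$ with respect to the basis
$\{(t-s)^a\}$ of $K[t]$ over $K[t^q]$. Taking a coefficient is an operator in
$\U_e$, and so $\Omega_s\subset\U_e\fm_s\,g$. We are therefore done if
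$\Omega_s=\Omega$.

If $\Omega_s\ne\Omega$, choose a surjection $\varphi_s\colon\Omega\to L$ onto a
simple module, with $\varphi_s(\Omega_s)=0$. Then
$$
\sum_a t^a\,\varphi_s(g_a)\ =\ (t-s)^\omega v_s\ =\ \sum_a t^a s^{\omega-a}v_s
$$
for a nonzero vector $v_s\in L$. Suppose that the same $L$ occurs for $q$
distinct points $s$. By $(**)$ there is a nontrivial relation
$\sum_s\kappa_s\varphi_s=0$, and evaluating it on the $g_a$ gives
$$
\sum_s\kappa_s\,r(s)\,v_s=0
$$
for every polynomial $r$ of degree less than $q$. Taking for $r$ a product of
$q-1$ linear polynomials which vanishes at all but one of the $q$ points, we
find that every $\kappa_s$ is zero, a contradiction. Thus each of the finitely
many modules $L$ accounts for fewer than $q$ points.
\end{proof}

Propositions \ref{test} and \ref{count} together give:

\begin{cor}\label{charp}
If $p>c$, then $R_K[t]_f$ has finitely many exceptional points. \qed
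\end{cor}

\section{The multiplicity estimate}\label{estimate}

We now prove Proposition \ref{mult}, using standard facts from \cite{Ja}. Let
$N$ be the number of positive roots, $\rho$ their half sum, $w_0$ the longest
element of $W$, and $h$ the largest Coxeter number of a simple factor of $G$
(with $h=1$ for a torus). The fundamental weights, together with a basis for
the characters of the torus factor, form a basis of $X$. We call a weight {\it
restricted}\/ if its coordinates lie in $\{0,\dots,p-1\}$.

\begin{lemma}\label{tilting}
There is an integer $c$, depending only on $G$, such that for $p>c$ and
$\lambda$ restricted, the simple $G$-module $L(\lambda)$ is a quotient of a
$G$-module $Q(\lambda)$ which is projective over $G_1$, has highest weight
$2(p-1)\rho+w_0\lambda$, and has dimension at most $c\,p^N$.
\end{lemma}

\begin{proof}
Let $Q(\lambda)$ be the indecomposable tilting module with highest weight
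$\nu=2(p-1)\rho+w_0\lambda$. For $p\ge2h-2$ it has head $L(\lambda)$, and
restricts to the projective cover of $L(\lambda)$ over $G_1$; see
\cite[II.11.11, II.E.9]{Ja}. For the product of $SL_2$ and a torus its
dimension is at most $2p$, so that $c=2$ will do.

In general we have $\langle\nu+\rho,\alpha^\vee\rangle<2ph$ for all positive
roots $\alpha$. So at most $2hN$ reflecting hyperplanes separate the lowest
alcove from an alcove whose closure contains $\nu$. Start with the
one-dimensional module which has the same central character as $\nu$ on the
torus factor. Apply the wall-crossing functors along a minimal gallery between
these alcoves, and then translate to the linkage class of $\nu$. The result is
a tilting module with highest weight $\nu$, so it has $Q(\lambda)$ as a direct
summand; see \cite[II.7.11--13, II.E.11]{Ja}. A wall-crossing functor at most
doubles the number of factors in a Weyl filtration, and the last translation
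does not increase it. Hence $Q(\lambda)$ has at most $2^{2hN}$ Weyl factors.
For each of their highest weights $\mu$, the weight $\mu+\rho$ lies in the
convex hull of $W(\nu+\rho)$, so each factor has dimension at most $(2ph)^N$ by
Weyl's formula. We may take $c=2^{2hN}(2h)^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
By Steinberg's tensor product theorem, \cite[II.3.15--17]{Ja}, we have
$L=\bigotimes_{j<e}L(\lambda_j)^{(j)}$, where the $\lambda_j$ are restricted
and $(j)$ denotes the Frobenius twist. Set
$$
Q=\bigotimes_{j<e}Q(\lambda_j)^{(j)}.
$$
This module maps onto $L$. It is projective over $G_e$, by induction on $e$
using the normal subgroup $G_1$, and its weights have norm at most $b_0q$ for a
constant $b_0$ depending only on $G$. This proves (1).

Let $St_e=L((q-1)\rho)$ be the Steinberg module, which is simple, projective
and self-dual over $G_e$. A projective $G_1T$-module has a filtration by baby
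Verma modules, \cite[II.11.4]{Ja}, whose characters are translates of $\ch
St_1$. Hence $\ch Q(\lambda)/\ch St_1$ is an element of $\Z[X]$ with
nonnegative coefficients, whose sum is at most $c$. Taking products,
$$
\ch(Q^*\otimes E)=\ch St_e\cdot\sum_\nu\psi_\nu\,\mathbf e^\nu,\qquad
\psi_\nu\ge0,\qquad \sum_\nu\psi_\nu\le c^e\dim E.
$$
The function $\psi$ is $W$-invariant, and is supported in a ball of radius
$O(q)$.

Let $\chi(\mu)$ denote the Weyl character. The character of $R_{\le dq}$ is the
same over $\F_p$ as over $\Q$, and $R$ is spherical. Hence $\ch R_{\le
dq}=\sum_\mu a_\mu\chi(\mu)$, where $\mu$ runs over dominant weights of norm at
most $b_1dq$, and the integers $a_\mu\ge0$ are bounded independently of $q$.
Brauer's formula, \cite[II.5.8]{Ja}, now gives
$$
\ch(Q^*\otimes E\otimes R_{\le dq})
=\sum_{\mu,\nu}a_\mu\psi_\nu\ \ch St_e\cdot\chi(\mu+\nu). \qquad(\#)
$$

Let $\gamma$ be dominant, and let $\nabla(\gamma)$ be the induced module, whose
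character is $\chi(\gamma)$. The $St_e$-isotypic part of $\nabla(\gamma)$ is a
direct summand as a $G$-module, and $\nabla(\gamma)$ is indecomposable with
socle $L(\gamma)$. So this part is zero unless $\gamma=(q-1)\rho+q\gamma'$ with
$\gamma'\in X$, in which case $\nabla(\gamma)=St_e\otimes\nabla(\gamma')^{(e)}$
by \cite[II.3.19]{Ja}. Therefore
$$
\dim\big(St_e\otimes\nabla(\gamma)\big)^{G_e}=\delta(\gamma):=
\begin{cases}
\displaystyle\prod_{\alpha>0}
\frac{\langle(\gamma+\rho)/q,\ \alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}
&\text{if }\gamma+\rho\in qX,\\
\ 0&\text{otherwise.}
\end{cases}
$$
The right hand side is defined for all $\gamma\in X$, and transforms under the
dot action of $W$ with the same signs as $\chi(\gamma)$.

The characters of the indecomposable projective $G_eT$-modules are linearly
independent, by \cite[II.11.4]{Ja}. So the dimension of the $G_e$-invariants of
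a projective $G_eT$-module is a linear function of its character, and $(\#)$
yields
$$
\dim\Hom_{G_e}(Q,\ E\otimes R_{\le dq})
=\sum_{\mu,\nu}a_\mu\,\psi_\nu\,\delta(\mu+\nu).
$$
Here $\delta(\mu+\nu)$ is bounded, since $\mu+\nu$ has norm $O(q)$. For a given
$\nu$ it vanishes unless $\mu$ lies in one particular class modulo $qX$, and
such a class has a bounded number of elements of norm at most $b_1dq$. The sum
is therefore at most a constant multiple of $\sum_\nu\psi_\nu$, which
proves~(2).
\end{proof}

\section{The generic fiber}\label{generic}

Corollary \ref{charp} does not relate the exceptional points for different
primes $p$. We shall show that for large $p$ they are reductions of finitely
many points of characteristic zero. Two known results are needed. The first may
be found in \cite[\S2]{BB} and \cite[\S\S29--30]{Ti}, and the second is
\cite[Appendix A]{Gi}; see also \cite[Theorem 6.1]{WZ}. Let $\fg$ be the Lie
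algebra of $G_\C$.

\begin{prop}\label{toroidal}
Let $O$ be a homogeneous space of $G_\C$ on which a Borel subgroup has a dense
orbit. Then $O$ has a smooth projective equivariant compactification $Y$ such
that $Y\setminus O$ is a divisor with normal crossings, and such that $\fg$
generates the sheaf of vector fields on $Y$ tangent to this divisor.
\end{prop}

\begin{prop}[Ginsburg]\label{ginsburg}
Let $j\colon V\to Z$ be the inclusion of the complement of a normal crossing
divisor in a smooth complex variety, let $\mathcal D$ be the sheaf of
logarithmic differential operators on $Z$, and let $\mathcal M$ be a regular
holonomic $D$-module on $V$. If $\mathcal N\subset j_*\mathcal M$ is a coherent
$\mathcal D$-submodule with $\mathcal N|_V=\mathcal M$, then the characteristic
variety of $\mathcal N$ is the closure, in the logarithmic cotangent bundle, of
the characteristic variety of $\mathcal M$.
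\end{prop}

The use of the logarithmic moment map in the next proof also follows \cite{Gi}.

\begin{prop}\label{char0}
If $E$ is a finite dimensional $G_\C$-module and $f\in R_\C[t]$, then
$E\otimes R_\C[t]_f$ has finitely many exceptional points.
\end{prop}

\begin{proof}
Since $G$ is connected, the associated primes of a finitely generated
equivariant $R_\C$-module are $G$-stable. Hence $E\otimes R_\C$ has a finite
equivariant filtration in which each factor $M$ is a torsion-free module over
$R_\C/\fp$, for some $G$-stable prime $\fp$. It suffices to treat $M[t]_f$.

The domain $R_\C/\fp$ has bounded multiplicities, so a Borel subgroup has a
dense orbit in its spectrum, \cite{VK}. Indeed, a nonconstant invariant
rational function would be a ratio $r_1/r_2$ of highest weight vectors of the
same weight, and the products $r_1^ar_2^{k-a}$ would give a multiplicity of at
least $k+1$. Let $O$ be the open $G$-orbit. Then $M$ embeds in the sections of
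an equivariant vector bundle on $O$. Since $O$ is quasi-affine, the dual bundle
is generated by a finite dimensional $G$-module of sections, and so $M$ embeds
in $E'\otimes\C[O]$ for a finite dimensional $G$-module $E'$. We are reduced to
the module
$$
E'\otimes\Gamma(O\times\Aff^n,\ \mathcal M),\qquad
\mathcal M=\mathcal O_{O\times\Aff^n}[1/f].
$$

Take $Y$ as in Proposition \ref{toroidal}, and let $T^*_{\log}Y$ be its
logarithmic cotangent bundle. This is a subbundle of $Y\times\fg^*$, so the map
$$
\mu\colon T^*_{\log}Y\times T^*\Aff^n\longrightarrow\fg^*\times T^*\Aff^n
$$
is proper. Let $\Lambda$ be the closure, in the source of $\mu$, of the
characteristic variety of $\mathcal M$. Any finite set of sections of
$\mathcal M$ lies in a submodule $\mathcal N$ on $Y\times\Aff^n$ as in
Proposition \ref{ginsburg}. For a good filtration on $\mathcal N$, the module
$\operatorname{gr}\Gamma(\mathcal N)$ embeds in
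$\Gamma(\operatorname{gr}\mathcal N)$, which is finitely generated over
$\operatorname{gr}\U_\C=\C[\fg^*\times T^*\Aff^n]$ and supported on
$\mu(\Lambda)$. Tensoring with $E'$ does not change the support of the
associated graded module. Thus every finitely generated subquotient of our
module has characteristic variety contained in $\mu(\Lambda)$.

Suppose a subquotient contains an element $x\ne0$ killed by $\fm_s$. By
Kashiwara's equivalence, $\U_\C\,x\cong U(\fg)x\otimes(D_\C/D_\C\fm_s)$, and
the characteristic variety of this module contains $\{0\}\times T^*_s\Aff^n$.
So $T^*_s\Aff^n$ lies in the image $\Lambda_0\subset T^*\Aff^n$ of
$\Lambda\cap(Y\times T^*\Aff^n)$, where $Y$ is embedded as the zero section. It
remains to see that $\dim\Lambda_0\le n$, for then $\Lambda_0$ contains only
finitely many cotangent fibers.

Let $\alpha_Y$ and $\alpha$ be the canonical $1$-forms of $T^*_{\log}Y$ and
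$T^*\Aff^n$. Their sum vanishes on a dense open subset of $\Lambda$, which is
conic and Lagrangian. Locally $\alpha_Y=\sum_k\xi_k\omega_k$, where the $\xi_k$
are the fiber coordinates and each $\omega_k$ is $dy_k$ or $dy_k/y_k$ for a
coordinate $y_k$ on $Y$. Let $Z$ be a component of $\Lambda\cap(Y\times
T^*\Aff^n)$, so that the $\xi_k$ vanish on $Z$. If $Z$ is a component of
$\Lambda$, then $\alpha_Y$, and therefore $\alpha$, vanishes on it. Otherwise
there is a resolution of a component of $\Lambda$ which carries a prime divisor
$\Delta$ dominating $Z$. If $\pi$ is a uniformizer along $\Delta$, then $\pi$
divides $\xi_k$, and $y_k$ is a unit times a power of $\pi$ whenever $y_k$ is a
boundary coordinate. So $\xi_k\omega_k$ is the sum of a regular multiple of
$d\pi$ and $\pi$ times a regular form. Hence $\alpha_Y$, and therefore
$\alpha$, pulls back to zero on $\Delta$. In either case $\alpha$ vanishes
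generically on the image of $Z$ in $T^*\Aff^n$. This image is thus isotropic,
and has dimension at most $n$.
\end{proof}

\begin{prop}\label{uniform}
Let $B$ be a polynomial ring over $\Z$, let $P=B[t_1,\dots,t_n]$, and let $f\in
R\otimes P$. There are primes $\fq_1,\dots,\fq_r$ of $P$, with $\fq_j\cap B=0$
and $P/\fq_j$ algebraic over $B$, such that the following holds for all but
finitely many $p$. If $K$ is an algebraically closed field containing $B/pB$,
and $s\in K^n$ is exceptional for $R_K[t]_f$, then the contraction of $\fm_s$ to
$P$ contains one of the $\fq_j$.
\end{prop}

\begin{proof}
The integer $d$ and the bound $b$ of Section \ref{descent} may be chosen
independently of $p$ and $K$. Let $E_0$ be the direct sum of the Weyl modules
over $\Z$ whose highest weights have norm at most $b$. For large $p$ these
weights lie in the lowest alcove, so every $G_{\F_p}$-module with weights of
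norm at most $b$ is a direct sum of Weyl modules, \cite[II.5.6, II.2.14]{Ja}.
Thus $E_0/pE_0$ is universal for large $p$. The corresponding test vectors are
the images of a single element
$$
m\in E\otimes R_B[t]_f,\qquad E=E_0^{\oplus\ell}.
$$

Embed $B$ in $\C$. By Proposition \ref{char0}, the module $E\otimes R_\C[t]_f$
has finitely many exceptional points. They are permuted by the automorphisms of
$\C$ over $B$, so they are algebraic over $B$. Let $\fq_1,\dots,\fq_r$ be the
primes of $P$ which they define.

Let $\fq$ be any other prime of $P$ with $\fq\cap B=0$, and let $s\in(P/\fq)^n$
be the image of $t$. Extend the embedding of $B$ to an embedding of $P/\fq$ in
$\C$. Then $s$ is not exceptional, and consideration of the subquotient
$\U_\C\,m/\U_\C\fm_s\,m$ shows that
$$
m=\sum_j\xi_j\,(t_j-s_j)\,m \qquad(\#\#)
$$
for some $\xi_j\in\U_\C$. This is a linear condition on the $\xi_j$, so it has
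a solution over the fraction field of $P/\fq$, and hence over $(P/\fq)_g$ for
some $g\ne0$. By base change, $(\#\#)$ is solvable at every field-valued point
of a dense open subset of $V(\fq)$.

By Noetherian induction, finitely many of these locally closed sets, together
with the sets $V(\fq_j)$, cover the generic fiber of $\Spec P\to\Spec B$. The
complement of their union is constructible, so its image in $\Spec B$ is
contained in $V(\beta)$ for some $\beta\ne0$. Now take $p>c$ so large that
$E_0/pE_0$ is universal and $\beta\notin pB$. If $s\in K^n$ lies on none of the
$V(\fq_j)$, then $(\#\#)$ is solvable at $s$, and $s$ is not exceptional by
Proposition \ref{test}.
\end{proof}

\section{Finitely many families of associated primes}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=P/I$ and $\Phi$ be as in Lemma \ref{reduce}, and identify the associated
primes of $H^i_\fa(A)$ with their preimages $\fp$ in $P$. There are finitely
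many choices for the subring $B$ and for $f\in\Phi$, and for each $B$ and each
characteristic we may fix the field $K$, taking $K=\C$ in characteristic zero.
By Lemma \ref{reduce} and Proposition \ref{char0}, there are finitely many
$\fp$ with $\fp\cap\Z=0$. By Lemma \ref{reduce} and Corollary \ref{charp},
there are finitely many $\fp$ containing any given prime integer $p>c$.

We may therefore discard finitely many prime integers, and assume that
Proposition \ref{uniform} applies to $p\in\fp$ for all $B$ and $f$. Then $\fp$
contains one of finitely many primes $\fq$, where $\fq\cap B=0$ and $P/\fq$ is
algebraic over the subring $B$ attached to $\fp$. Since
$$
\dim P/\fq=\dim B\qquad\text{and}\qquad\dim P/\fp=\dim B-1,
$$
the prime $\fp/\fq$ has height one. If $I\not\subset\fq$, then $\fp$ is one of
the finitely many minimal primes of $\fq+I$. If $I\subset\fq$, then $\fq$ is a
prime of $A$, and $\fp$ is minimal over $\fq+pA$. Let $\Sigma$ consist of these
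primes $\fq$, together with the finitely many primes $\fp$ which were set aside.
\end{proof}

The fibers of a scheme of finite type over $\Z$ have a bounded number of
irreducible components, and local cohomology commutes with localization. So we
obtain:

\begin{cor}\label{local}
With the notation of Theorem \ref{main}, the number of associated primes of
$H^i_\fa(A)$ which contain a given prime integer $p>c$ is finite, and is
bounded independently of $p$. For $p>c$, every local cohomology module of every
localization of $A\otimes\Z_{(p)}$ has finitely many associated primes. \qed
\end{cor}

We return to the example from \cite{Si}.

\begin{cor}
For $R=\Z[u,v,w,x,y,z]/(ux+vy+wz)$, Theorem \ref{main} and Corollary
\ref{local} hold with $c=2$.
\end{cor}

\begin{proof}
Let $SL_2$ act on $(u,v)$ by the standard representation and on $(x,y)$ by its
dual. A torus of rank three acts through the grading
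\begin{align*}
u,v&:(1,0,0) & w&:(0,0,1)\\
x,y&:(0,1,0) & z&:(1,1,-1).
\end{align*}
The ring $R$ is a free $\Z[u,v,x,y]$-module with basis $1,w,z,w^2,z^2,\dots$.
Hence each nonzero graded component of $R\otimes\Q$ is a tensor product of two
symmetric powers of the standard representation. Such a product is multiplicity
free, and so $R$ is spherical for the product of $SL_2$ and the torus.
\end{proof}

The theorem also applies to regular rings which are not smooth over $\Z$. In
view of \cite{Ma}, the next statement is not a consequence of regularity alone.

\begin{cor}
Let $M$ be an $n\times n$ matrix of indeterminates, where $n\ge2$, and let $p$
be a prime integer. Then $R=\Z[M]/(\det M-p)$ is a regular ring, ramified at
$(p,M)$. If $p$ exceeds a bound depending only on $n$, then every local
cohomology module of every polynomial ring $R[y_1,\dots,y_k]$ has finitely many
associated primes.
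\end{cor}

\begin{proof}
The ring $R$ is smooth over $\Z$ wherever $M$ has corank at most one, and in
particular away from $p$. At a prime $\fp$ of $\Z[M]$ which contains $p$, and at
which the corank is at least two, we have $\det M\in\fp^2\Z[M]_\fp$ and
$p\notin\fp^2\Z[M]_\fp$. So $R$ is regular and ramified there.

The group $G=SL_n\times SL_n$ acts on $R$, and $R_\C\cong\C[SL_n]$ is
multiplicity free. For $p>c$, Corollary \ref{local} shows that finitely many
associated primes contain $p$. The others are associated primes of a local
cohomology module of the smooth $\Z$-algebra $R[y][1/p]$, and are finite in
number by \cite{BBLSZ}.
\end{proof}

\begin{remark}
Alternative (2) in Theorem \ref{main} cannot be omitted, by \cite{Si}. Some
hypothesis on $R$ is also needed, as the examples of \cite{Ka, SS, Ma} show.

We have not been able to treat the primes $p\le c$, even $p=2$ for Singh's
hypersurface, and we do not know whether the theorem holds for them. The
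inequality $(**)$ requires the multiplicities of simple $G_e$-modules to grow
more slowly than $p^e$. For small $p$ our estimate does not give this.
\end{remark}

\end{document}
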